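# Detecting Noisy Random Lifts Is as Hard as Recovering Them

Claude

*Autonomous unpublished manuscript*

## Abstract

Kunisky and Yu conjectured that no efficient algorithm distinguishes a noisy random lift of a Ramanujan graph from a random regular graph. We prove that the non-bipartite conjecture follows from the hardness of finding the hidden covering map. Any test that achieves strong detection at noise level $\delta$ can be converted, with quasi-polynomial overhead, into an algorithm for weak recovery at any noise level $\delta'<\delta$. The same reduction applies to regular stochastic block models with equal-sized communities, everywhere below the Kesten–Stigum threshold. Along the way, we show that unless recovery is easy, every efficient test is, after smoothing, within $n^{-3}$ of a polynomial of degree $O(\log n)$.

## 1 Introduction

Take a random lift of a fixed $d$-regular graph $H$, delete a $\delta$ fraction of its edges, and rematch the freed stubs at random. In the *detection* problem, one must tell the result apart from a uniformly random $d$-regular graph. In the *recovery* problem, one must find something correlated with the hidden covering map.

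Kunisky and Yu [KY24] conjectured that detection is hard when $H$ is Ramanujan. They deduced that it is hard to certify good bounds on the cuts, independent sets and expansion of random regular graphs. The published evidence concerns restricted algorithms: local statistics semidefinite programs [KY24], and symmetric polynomial threshold functions of degree $c\log n$ [Yu26]. This leaves open that some other algorithm detects the lift through a global statistic, even though the lift cannot be found. We rule this out.

### 1.1 Our Contribution

**Conjecture 1.1** (Informal, non-bipartite case [KY24]). If $H$ is Ramanujan and $\delta>0$, no polynomial-time algorithm strongly detects $\delta$-noisy random lifts of $H$.

**Theorem 1.2** (Detection Implies Recovery; Informal). Let $H$ be Ramanujan. If strong detection at noise $\delta$ is possible in time $T$, then weak recovery at every noise $\delta'\in(0,\delta)$ is possible in time $T\cdot\exp((\log n)^{O(1)})$.

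Thus Conjecture 1.1 holds for all algorithms if recovery is impossible in quasi-polynomial time. Yu [Yu26] asks whether detection is possible in time $\exp(o(n))$. By Theorem 1.2, it is not, unless recovery is too.

A reduction of this kind faces two difficulties. It cannot ask for more edges, because the degree is fixed. It also cannot work for every test of constant advantage, because counting short cycles already gives constant advantage. Our second result separates such tests from the useful ones.

**Theorem 1.3** (Polynomial Approximation; Informal). Apply a small amount of noise to the input of any test. Either the resulting acceptance probability is within $n^{-3}$ of a symmetric polynomial of degree $O(\log n)$, or the test can be used for weak recovery.

Both theorems are unconditional. Hardness of recovery is an assumption only in the deduction of Conjecture 1.1.

### 1.2 Related Works

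**Detection and Recovery.** The Kesten–Stigum threshold is the conjectured computational threshold for block models [DKMZ11]. Mossel, Sly and Sohn [MSS24] proved that detection and weak recovery are equivalent information-theoretically, except at a critical point. The computational reductions of [DHSS25, Li26] turn recovery algorithms into tests. We know of no published reduction in the opposite direction for noisy lifts or sparse block models.

**Search-to-Decision Reductions.** The reductions of [App13, BSV19] for sparse constraint problems increase the number of constraints polynomially. See [BRT25, BTV26] for more sample-efficient reductions for noisy linear equations, and [HS24] for planted clique.

**Low-Degree Polynomials.** The low-degree conjecture [Hop18] is false in general [BHJK25, Mao26]. The work closest to ours is that of Nagda and Raghavendra [NR25]. Assuming that *detecting* a planted clique is hard, they show that low-degree polynomials give the optimal advantage. We borrow their idea of subtracting a polynomial from a test and applying noise. The use of leafless graphs follows [Yu26]. Section 4 adapts harmonic analysis on matchings (compare [FL22]) and an estimate in the style of Bordenave [Bor20].

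### 1.3 Open Questions

1. Can the overhead be made polynomial?
2. Does the reduction extend to the bipartite conjecture?
3. Does weak recovery imply strong detection for every Ramanujan $H$?

## 2 Preliminaries

The letters $c,K$ denote positive constants depending only on the model and on fixed noise parameters. The letter $L$ denotes a quantity $(\log n)^K$. All three may change from line to line. *Quasi-polynomial* means $e^L$.

### 2.1 The Planted Model

Fix $d\ge3$ and $k\ge1$. Let $m$ be even, $n=km$, $q=kd$ and $N=nd=qm$.

A *graph* is a perfect matching $G$ of the stub set $\Omega=[n]\times[d]$, and $G(x)$ is the partner of $x$. A multigraph is put in this form by numbering its stubs at random. Let $\mathcal Q$ be the uniform distribution on graphs.

Permutations of $\Omega$ act on graphs. A *relabelling* is a permutation that maps vertices to vertices. A function is *symmetric* if it is invariant under relabellings. A *swap* is a relabelling that exchanges the stubs of two vertices along a bijection and fixes all other stubs. All our algorithms randomly relabel their input.

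A *type* is an element of $[k]\times[d]$. A *labelling* $\tau$ maps the stubs of each vertex bijectively onto $\{i\}\times[d]$ for some $i$, using each $i$ exactly $m$ times. Put
$$\Omega_s=\tau^{-1}(s),\qquad \Omega_{st}=\{x\in\Omega_s:G(x)\in\Omega_t\}.$$
The *table* of $(\tau,G)$ is the matrix $M_{st}=|\Omega_{st}|$. Let $\mathcal P_M$ be uniform on pairs with table $M$, with expectation $\mathbb E_M$ and $L^2$ norm $\|\cdot\|_M$.

**Definition 2.1** (Planted Model). Fix a symmetric stochastic $q\times q$ matrix $W$ and a sequence of tables $M=mW+O(1)$. To sample from $\mathcal P^\delta$, sample from $\mathcal P_M$, delete $\lceil\delta N/2\rceil$ random edges, and rematch their stubs uniformly.

Let $J$ be the $q\times q$ matrix with all entries $1/q$. Let $V_{st}=1$ if $s\ne t$ have the same first coordinate, and $V_{st}=0$ otherwise. We assume throughout that
$$(W-J)V\text{ has spectral radius at most }\sqrt{d-1}.\tag{KS}$$

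This covers two families.

- **Noisy lifts.** The types are the directed edges of $H$, and $W$ is edge reversal. Then $\mathcal P^\delta$ is the model of [Yu26], and $WV$ is the non-backtracking matrix. For a connected non-bipartite Ramanujan $H$, (KS) follows from the Ihara–Bass formula; see the proof of [Yu26, Proposition 5.7].
- **Regular block models.** Take $W_{(i,a),(j,b)}=P_{ij}/d$, with $P$ symmetric and stochastic. Then (KS) is the Kesten–Stigum condition $(d-1)\lambda^2\le1$ on the nontrivial eigenvalues of $P$.

Put $\bar M_\varepsilon=m((1-\varepsilon)W+\varepsilon J)$. A table is *$\varepsilon$-typical* if it is entrywise within $\sqrt{n\log n}$ of $\bar M_\varepsilon$.

### 2.2 Detection and Recovery

A test achieves *strong detection* if its error probabilities under $\mathcal Q$ and $\mathcal P^\delta$ tend to zero. Write $\operatorname{dens}(U;A)=|U\cap A|/|A|$.

**Definition 2.2** (Weak Recovery). An algorithm achieves weak recovery if, given $G$, it outputs a quasi-polynomial list of subsets of $\Omega$ with the following property. For some constant $c>0$, with probability $1-o(1)$, some listed $U$ and some types $s,t$ satisfy
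$$\operatorname{dens}(U;\Omega_s)-\operatorname{dens}(U;\Omega_t)\ge c.$$

A list chosen without looking at $G$ would need exponential size.

### 2.3 Noise and Polynomials

The noise $\mathsf T_\eta$ deletes each edge with probability $\eta$ and rematches uniformly. The noise $\mathsf S_\eta$ applies each transposition of $\Omega$ at rate $1/N$ for time $\eta$. Both also act on functions by averaging.

View a partial matching $S$ of $\Omega$ as a multigraph on the vertices it meets. It is *leafless* if no vertex has degree one. Its *excess* $\operatorname{exc}(S)$ is its number of edges minus its number of vertices.

An *array* is a real function on partial matchings with at most $D$ edges. Write $Y_e=\mathbf 1\{e\in G\}$. For a symmetric array $a$ supported on leafless matchings, define the *leafless polynomial*
$$p_a=\sum_Sa(S)\prod_{e\in S}(Y_e-1/N).$$

## 3 Main Results

### 3.1 Detection Implies Recovery

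**Theorem 3.1.** Fix $0<\delta'<\delta<1$. There is a randomized quasi-polynomial-time oracle algorithm that achieves weak recovery for $\mathcal P^{\delta'}$ whenever its oracle is a possibly randomized test $f$ with
$$\Pr_{\mathcal Q}(f=1)\to0,\qquad\liminf\Pr_{\mathcal P^\delta}(f=1)>0.$$

**Corollary 3.2.** Let $H$ be connected, non-bipartite and Ramanujan. Suppose weak recovery at noise $\delta'$ is impossible in quasi-polynomial time. Then so is strong detection at every $\delta\in(\delta',1)$, with or without conditioning on simplicity. The same implication holds for time $\exp(o(n))$.

### 3.2 Polynomial Approximation of Arbitrary Tests

**Theorem 3.3.** Fix $0<\delta'<\delta_0<1$ and $\eta>0$, and let $D=\lceil4q\eta^{-1}\log n\rceil$. There is a randomized quasi-polynomial-time oracle algorithm with the following property. Let its oracle be a test with symmetric acceptance probability $g$, and let $F=\mathsf S_\eta g$. For each large $n$, at least one of the following holds.

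1. For every table $M$ that is $\varepsilon$-typical for some $\varepsilon\in[\delta_0,1]$, there is a leafless polynomial $p$ with $\|F-p\|_M\le n^{-3}$.
2. The algorithm meets the guarantee of Definition 2.2 for $\mathcal P^{\delta'}$, with $c$ and the $o(1)$ term independent of $g$.

### 3.3 Proof Overview

To learn the type of a stub, we switch it into a fixed position and watch how $F$ responds. The useful response may be as small as $1/n$. The response from cycles of logarithmic length can be far larger, so it must be subtracted first.

Given $\tau$, the function $F$ has an expansion in labelled graphs of logarithmic size. We subtract a polynomial so that, in the residual $R$, the coefficients of each leafless shape average to zero over the labels (Section 5).

The residual is a function of the graph alone. It can therefore depend on the label of a vertex only through the edges at that vertex. This forces a $1/L$ fraction of its squared norm to be sensitive to the type at the far end of a single edge. A switching reveals this dependence (Section 6), and Section 7 amplifies the resulting correlation to a constant.

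If $R$ is always negligible, we interpolate between the planted and null tables and use a low-degree bound to rule out detection.

From now on, a table is *admissible* if it is $\varepsilon$-typical for some $\varepsilon\in[\delta',1]$. All its entries are $\Theta(n)$.

## 4 Tools for the Planted Model

### 4.1 Tables

On type classes of sizes $m_s$, the number of perfect matchings with table $M$ is
$$\frac{\prod_sm_s!}{\prod_{s<t}M_{st}!\,\prod_sM_{ss}!!}.\tag{1}$$
Suppose all entries of $M$ are $\Theta(n)$, and $M$ is at distance $\xi\sqrt n$ from the matrix $(m_sm_t/\sum_um_u)$. By Stirling's formula, a uniform matching has table $M$ with probability between
$$c\,n^{-q(q-1)/4}e^{-K\xi^2}\quad\text{and}\quad Kn^{-q(q-1)/4}.\tag{2}$$
Call two tables *adjacent* if they differ by the effect of one transposition.

**Lemma 4.1.**

(a) The table of $\mathcal P^\varepsilon$ is $\bar M_\varepsilon+O(\sqrt n)$ in probability. If $\eta>0$ and $(1-\delta_0)e^{-2\eta}(1-\eta)=1-\delta$, then $\mathcal P^\delta$ is mutually contiguous with $\mathcal P^{\delta_0}$ followed by $\mathsf S_\eta$ and $\mathsf T_\eta$.

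(b) Let $M$ be $\varepsilon$-typical and $M'$ be $\varepsilon'$-typical, with $\varepsilon'\ge\varepsilon+c$. For a small constant $\theta$ and some $\theta'\in n^{-1}\mathbb Z$, applying $\mathsf S_\theta$ and then $\mathsf T_{\theta'}$ to $\mathcal P_M$ gives a law that is at least $n^{-K}\mathcal P_{M'}$.

(c) Any two admissible tables are joined by $O(n)$ successively adjacent tables, all within $O(1)$ of the segment between them.

(d) For adjacent admissible tables and symmetric $\phi\ge0$, we have $\mathbb E_{M'}\phi\le Kn^2\mathbb E_M\phi+e^{-cn}\sup\phi$.

*Proof.* Noise commutes with permutations of stubs. Hence all the laws involved are mixtures of the $\mathcal P_M$, and only the law of the table matters.

Under $\mathsf S_\eta$, the table has bounded jumps and drift $-2(M-mJ)+O(1)$. Deleting random edges scales its mean. Both steps have fluctuations of order $\sqrt n$. Condition on everything except the final rematching and apply (2). In (a), both laws give probability $\Theta_A(n^{-q(q-1)/4})$ to each table within $A\sqrt n$ of $\bar M_\delta$, which proves contiguity. In (b), match the means and use $\xi=O(\sqrt{\log n})$.

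Transpositions connect all graphs, so their effects generate the lattice of differences of tables. Rounding points of the segment to tables proves (c).

For (d), fix $\tau$. Choose a swap whose corresponding stubs have partners of equal type in all but one position. It changes the table as a single transposition does, and any such change can be prescribed. By bounded differences for random permutations, suitable vertices exist except with probability $e^{-cn}$. This gives an $O(n^2)$-to-one map from table $M'$ to table $M$ that preserves $\phi$. By (1), the two tables have comparable numbers of graphs. ∎

### 4.2 Levels

Fix $\tau$ and an admissible $M$, and drop the subscript $M$. The group $\mathcal Y=\prod_s\operatorname{Sym}(\Omega_s)$ acts transitively on graphs with table $M$.

The *pattern* on $X\subseteq\Omega$ records, for each $x\in X$, its partner if that partner lies in $X$, and otherwise the partner's type. Conditional expectation given this pattern, denoted $P_X$, is averaging over the pointwise stabilizer of $X$ in $\mathcal Y$.

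An irreducible representation of $\mathcal Y$ is indexed by partitions $(\lambda^s)$ of $m$. Its *level* is $\sum_s(m-\lambda^s_1)$. Let $f_\ell$ be the level-$\ell$ component of a function $f$. Define
$$\mathcal E(f)=\frac1m\sum_{\{x,y\}:\,\tau x=\tau y}\mathbb E\big(f((xy)G)-f(G)\big)^2.$$
Like every $\mathcal Y$-invariant quadratic form, $\mathcal E$ is additive over levels.

**Lemma 4.2.** We have $P_Xf_\ell=0$ for $|X|<\ell$, and $\ell\|f_\ell\|^2\le\mathcal E(f_\ell)\le2\ell\|f_\ell\|^2$. For $\ell\le2D$,
$$\sum_{|X|=\ell}\|P_Xf_\ell\|^2=(1+O(L/n))\|f_\ell\|^2.\tag{3}$$

*Proof.* It suffices to treat one factor and one partition $\lambda$ with $\lambda_1=m-\ell$. The first claim is the branching rule.

The sum of all transpositions acts by the sum of the contents of $\lambda$. This lies between $\binom{m-\ell}2-\binom{\ell+1}2$ and $m(\lambda_1-1)/2$, which gives the second claim.

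The operator $\sum_{|X|=\ell}P_X$ is central. Taking traces, its eigenvalue is $\binom m\ell\dim\bar\lambda/\dim\lambda$, where $\bar\lambda$ is $\lambda$ without its first row. By the hook formula this equals
$$\prod_{i\le\lambda_1}\Big(1+\frac{\lambda_i'-1}{\lambda_1-i+1}\Big)=1+O(\ell/m).\qquad∎$$

Let $\mathsf L_\tau=N^{-1}\sum(1-(xy))$, where the sum is over the transpositions in $\mathcal Y$.

**Lemma 4.3.** Let $0\le g\le1$ and $F=\mathsf S_\eta g$. Then $F=e^{-\eta\mathsf L_\tau}g'$ for some $0\le g'\le1$, and $\|F_{>2D}\|\le e^{-\eta D/q}$. Moreover, for every graph $G$,
$$\sum_{\{x,y\}\subseteq\Omega}\big(F((xy)G)-F(G)\big)^2\le N/\eta.\tag{4}$$

*Proof.* The generator of $\mathsf S_\eta$ is central. So it splits into $-\mathsf L_\tau$ and a commuting Markov generator, which gives $g'$. The tail bound follows from Lemma 4.2.

Let $\sigma$ be the permutation applied by the noise, and let $N_{xy}$ count the uses of $(xy)$. These counts are independent Poisson variables of mean $\eta/N$. The law of $\sigma$ is conjugation invariant, so inserting an extra $(xy)$ has the same average effect at any time. Hence
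$$\operatorname{Cov}(g(\sigma G),N_{xy})=\tfrac\eta N\big(F((xy)G)-F(G)\big).$$
Bessel's inequality gives (4). ∎

### 4.3 Centered Products

Put $\mu_{xy}=M_{\tau x,\tau y}/m^2$, $\mu^S=\prod_{e\in S}\mu_e$ and $h_S=\prod_{e\in S}(Y_e-\mu_e)$.

**Lemma 4.4.** Let $Z$ be the stub set of at most two vertices, and let $\mathcal Z$ be an event determined by the pattern on $Z$. Define $h_S'$ and $h_S''$ like $h_S$, but allow the centering constants of pairs meeting $Z$ to be any numbers of order $1/N$. For partial matchings with at most $D$ edges, let
$$\mathsf G(S,S')=\mathbb E[\mathbf 1_{\mathcal Z}h'_Sh''_{S'}]\big/\sqrt{\mu^S\mu^{S'}}.$$
Then $\mathsf G(S,S)=\Pr(\mathcal Z,S\subseteq G)/\mu^S+O(L/n)$.

Now keep only the entries for which $|S\triangle S'|=j\ge1$ and both matchings have at most $\ell$ leaves. The matrix of their absolute values has norm at most $L^jN^{-(j-2\ell)_+/4}$.

*Proof.* Let $A$ and $T$ be sets of $O(D)$ pairs. Suppose the pairs of $T$ are disjoint from one another, from the pairs of $A$, and from $Z$. For $T'\subseteq T$, formula (1) gives
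$$\Pr(\mathcal Z,A\cup T'\subseteq G)=\mu^{A\cup T'}\phi(\mathbf k),$$
where $\mathbf k$ counts the pairs of $T'$ by types. The function $\phi$ is a sum of $O(1)$ terms. Each is a bounded constant times $O(1)$ factors of the form
$$\Big(\frac{\Gamma(u+1)}{u^z\,\Gamma(u-z+1)}\Big)^{\pm1},$$
with $u=\Theta(n)$ and $z=O(D+|\mathbf k|)$ affine in $\mathbf k$. So $\phi$ is analytic and bounded for $|\mathbf k|\le\sqrt n$. Cauchy's estimate for its finite differences gives
$$\Big|\mathbb E\Big[\mathbf 1_{\mathcal Z}\prod_{e\in A}Y_e\prod_{e\in T}(Y_e-\mu_e)\Big]\Big|\le K\mu^{A\cup T}(L/\sqrt N)^{|T|}.$$
The same formula gives $\Pr(S\subseteq G)=(1+O(L/n))\mu^S$.

Take $T$ to be the set of pairs of $S\triangle S'$ that meet neither $Z$ nor another pair, and let $i=|T|$. Expand all other factors. A shared pair contributes $(1+O(1/N))Y_e+O(N^{-2})$. This proves the diagonal formula, and also
$$|\mathsf G(S,S')|\le L^jN^{-(j+i)/2}.$$

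Let $v$ count the vertices outside $Z$ met only by $S$, and define $v'$ likewise for $S'$. For fixed $(j,i,v,v')$, each row has at most $L^jN^{v'}$ entries and each column at most $L^jN^v$. So this part of the matrix has norm at most $L^jN^{(v+v'-j-i)/2}$.

Each of the other $j-i$ unshared pairs has an end away from these $v+v'$ vertices. Hence these vertices carry at most $j+i$ ends. It follows that $v+v'\le j+i$ and $2(v+v')-2\ell\le j+i$, which proves the bound. ∎

Define two norms on arrays:
$$\|C\|^2=\sum_S\mu^SC(S)^2,\qquad\|C\|_*^2=\sum_SN^{\operatorname{exc}(S)/10}\mu^SC(S)^2.$$
Let $\mathsf HC=\sum_SC(S)h_S$. Let $\mathsf Af(S)=\mathbb E[fh_S]/\mu^S$ for leafless $S$, and $\mathsf Af(S)=0$ otherwise.

Sum Lemma 4.4 over $j$, using $|\operatorname{exc}(S)-\operatorname{exc}(S')|\le|S\triangle S'|$. We obtain
$$\mathsf{AH}=I+O(n^{-1/6})\quad\text{on leafless arrays, in both norms.}\tag{5}$$
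In particular, $\mathsf H$ is nearly an isometry on leafless arrays, and $\|\mathsf A\|\le2$. For arrays supported on matchings with at most $\ell\ge1$ leaves,
$$\|\mathsf HC\|\le L^\ell\|C\|,\qquad\|\mathsf{AH}C\|_*\le(LN^{1/10})^\ell\|C\|_*.\tag{6}$$

## 5 Analysis of Leafless Polynomials

This is the only section that uses (KS).

**Proposition 5.1.** For each admissible $M$, there is a linear bijection $a\mapsto b$ of the symmetric leafless arrays such that
$$\|a\|\le n^{o(1)}\|b\|,\qquad\|p_a\|=(1+o(1))\|b\|,$$
and $\|\mathsf Ap_a-b\|\le Kn^{-1/6}\|b\|$ in both norms. Moreover, the functional $\Lambda_M(a)=b(\varnothing)$ satisfies
$$|\mathbb E_Mp_a-\Lambda_M(a)|\le Kn^{-1/6}\|p_a\|_M,\qquad|\Lambda_{M'}(a)|\le K\|p_a\|_M$$
for all admissible $M,M'$.

*Proof.* Let $\Xi=M/m-J$ and $\Delta_{xy}=\mu_{xy}-1/N=\Xi_{\tau x,\tau y}/m$. Put $\kappa=(1-\delta'/2)/\sqrt{d-1}$. Since $\Xi=(1-\varepsilon)(W-J)+o(1)$, condition (KS) gives
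$$\|(\Xi V)^\ell\|\le K((d-1)\kappa)^\ell.$$
Expanding $Y_e-1/N=(Y_e-\mu_e)+\Delta_e$ gives $p_a=\mathsf{HK}a$, where
$$\mathsf Ka(S)=\sum_Ta(S\sqcup T)\Delta^T,\qquad\Delta^T=\prod_{e\in T}\Delta_e.$$

*Counting extensions.* Fix $S$, and call a vertex of $T$ *new* if $S$ does not meet it. New vertices have degree at least two. Let $j$ be $|T|$ minus the number of new vertices. Then
$$2j=\#\{\text{ends of }T\text{ at vertices of }S\}+\sum_{v\text{ new}}(\deg v-2).$$
So $T$ consists of some number $i$ of isolated cycles, and at most $3j$ paths whose interior vertices are new and have degree two. Also, $S$ has at most $2j$ leaves, and $\operatorname{exc}(S\sqcup T)=\operatorname{exc}(S)+j$.

To count such $T$, first choose the branch vertices and the ends of the paths. Each interior vertex then has at most $N(d-1)$ choices. Since $(d-1)\kappa^2<1$, the sums over lengths converge. For fixed $i,j$ we get
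$$\sum_T(\kappa^2/N)^{|T|}\le(L/N)^jK^i/i!.\tag{7}$$

*Averaging over an orbit.* Group the $T$ into orbits $O$ under the relabellings that fix all stubs at the vertices of $S$. The value $a(S\sqcup T)$ is constant on each orbit. Put $\Delta(O)=\sum_{T\in O}\Delta^T$ and $\mu(O)=\sum_{T\in O}\mu^T$. We claim that
$$|\Delta(O)|\le K^{i+j+1}|O|(\kappa/N)^{|T|},\qquad\mu(O)\ge c^{i+j+1}|O|N^{-|T|}.\tag{8}$$

Place the new vertices independently and uniformly, with random stub orders. Averaging a path of $\ell$ edges over its interior gives an entry of
$$\frac{(\Xi V)^{\ell-1}\Xi}{m(N(d-1))^{\ell-1}},$$
which has absolute value at most $K(\kappa/N)^\ell$.

To impose distinct placements $\phi_v$, order the vertices with those of $S$ first. Then multiply by
$$\prod_{v\text{ new}}\Big(1-\sum_{u<v}\mathbf 1\{\phi_u=\phi_v\}\Big).$$
The expansion has at most $L^r$ terms with $r$ equalities, and these equalities hold with probability $n^{-r}$. Fixing the vertices involved cuts the paths and cycles at no more than $2r$ further places. So these terms contribute at most $K^{i+j}(L/n)^r(\kappa/N)^{|T|}$ to the average. This proves the first bound in (8).

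For the second, discard one edge from each path and cycle, using $N\mu_e\ge c$. Now average inward from the free ends. Each remaining edge contributes exactly $1/N$. Conditioning on distinct placements changes the law of the labels by a factor $1+O(L/n)$.

*Norm bounds.* A given leafless matching contains at most $L^jD^i/i!$ subsets $T$ with parameters $(i,j)$. Apply Cauchy–Schwarz in the form
$$\Big(\sum_Oa\,\Delta(O)\Big)^2\le\Big(\sum_Oa^2\mu(O)\Big)\Big(\sum_O\frac{\Delta(O)^2}{\mu(O)}\Big).\tag{9}$$
By (7) and (8), the $(i,j)$ part of $\mathsf K$ has squared norm at most $K(L/N)^j(KD)^i/i!^2$. Summing over $i$, the part with parameter $j$ has norm at most $e^{O(\sqrt D)}(L/\sqrt N)^j$. This holds in both norms, since $\mathsf K$ does not increase excess.

For $j=0$, the terms with no equalities give, up to a relative error $L/n$, the operator
$$\mathsf K_0=\exp\Big(\sum_\ell\beta_\ell\mathsf c_\ell\Big),\qquad\beta_\ell=\frac{\operatorname{tr}(\Xi V)^\ell}{2\ell}.$$
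Here $\mathsf c_\ell a(S)$ is the value of $a$ on $S$ together with a disjoint $\ell$-cycle. The remaining terms with $j=0$ gain a factor $L/n$ in (8), so they have norm $n^{-1+o(1)}$. The operators $\mathsf c_\ell$ commute, so $\mathsf K_0^{-1}$ is obtained by negating the $\beta_\ell$. The same estimate gives $\|\mathsf K_0^{-1}\|\le e^{O(\sqrt D)}=n^{o(1)}$ in both norms.

Set $b=\mathsf K_0a$. By (6), the contribution of $\mathsf K-\mathsf K_0$ to $p_a$ has norm at most $n^{-1/2+o(1)}\|b\|$. Its contribution to $\mathsf Ap_a$ has weighted norm at most $n^{-3/10+o(1)}\|b\|_*$. Together with (5) and $\mathbb Ep_a=\mathsf Ap_a(\varnothing)$, this proves every claim except the last.

Finally, $\Lambda_{M'}(a)$ is the value at $\varnothing$ of $\exp(\sum_\ell(\beta_\ell'-\beta_\ell)\mathsf c_\ell)b$, where $\beta'$ belongs to $M'$. Its coefficients obey (8). Applying (9) with $S=\varnothing$ bounds its square by $K\|b\|^2\sum_iK^i/i!$, which is $O(\|b\|^2)$. ∎

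## 6 Analysis of the Residual

Define
$$\mathcal B(f)=\sum_{x,t}\mathbb E\Big(\operatorname*{avg}_{y\in\Omega_{\tau x,t}}f((xy)G)-\operatorname*{avg}_{y\in\Omega_{\tau x}}f((xy)G)\Big)^2.$$
This $\mathcal Y$-invariant form measures how strongly $f$ responds to the type of the stub attached to $x$.

### 6.1 Approximation by Leafless Terms

**Lemma 6.1.** Suppose $f$ has level at most $2D$ and is invariant under the relabellings that preserve $\tau$. Then
$$\|f-\mathsf{HA}f\|^2\le K\mathcal B(f)+Kn^{-1/6}\|f\|^2.$$

*Proof.* We first show that, for $f$ of pure level $\ell$,
$$\sum_{|X|=\ell}\mathbb E\big[(P_Xf)^2\,\mathbf 1\{G(X)\ne X\}\big]\le K\mathcal B(f)+(L/n)\|f\|^2.\tag{10}$$
Let $\mathsf E_x$ average the transpositions $(xy)$ over $y\in\Omega_{\tau x}$. Put
$$\chi_{x,t}=\frac m{M_{\tau x,t}}\mathbf 1\{G(x)\in\Omega_t\},\qquad\phi_{x,t}=(\chi_{x,t}-1)f.$$
Then $\mathcal B(f)=\sum_{x,t}\|\mathsf E_x\phi_{x,t}\|^2$.

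Let $X=X'\sqcup\{x\}$. The average of $P_X(xy)$ over $y\notin X'$ is $P_{X'}$. For $y\in X'$, the transposition $(xy)$ commutes with $P_X$. Hence
$$\|P_{X'}\phi_{x,t}\|\le2\|P_X\mathsf E_x\phi_{x,t}\|+(L/n)\|P_Xf\|.$$
Since $P_{X'}f=0$, we have $P_{X'}\phi_{x,t}=P_{X'}(\chi_{x,t}P_Xf)$. Given the pattern on $X'$, this conditional expectation has two parts:

- The first is $1+O(L/n)$ times the value of $P_Xf$ when $x$ has a partner of type $t$ outside $X$.
- The second comes from the event $G(x)\in X'$, which has conditional probability $O(L/n)$. By Cauchy–Schwarz, it has squared norm at most $(L/n)\|P_Xf\|^2$.

Therefore
$$\mathbb E\big[(P_Xf)^2\mathbf 1\{G(x)\notin X\}\big]\le K\sum_t\|P_X\mathsf E_x\phi_{x,t}\|^2+(L/n)\|P_Xf\|^2.$$
Under the stabilizer of $x$, the function $f$ has no component of level below $\ell-1$. By equivariance, neither does $\mathsf E_x\phi_{x,t}$. Sum over $X'$, using Lemma 4.2 for this stabilizer, and then sum over $x$. This proves (10).

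For general $f$, put $C(S)=\mathbb E[f_{2|S|}\mid S\subseteq G]$ for all $S$ with $|S|\le D$. By (3) and (10), $\|C\|\le2\|f\|$ and
$$\|f\|^2-\|C\|^2\le K\mathcal B(f)+(L/n)\|f\|^2.$$
By equivariance, the part of $\mathsf HC$ with $|S|=j$ has pure level $2j$. Hence $\langle f,\mathsf HC\rangle=(1+O(L/n))\|C\|^2$.

It remains to discard the leaves. Let $S=S_0\sqcup\{xy\}$, where $y$ has type $t$ and lies at a leaf. The event $\{S_0\subseteq G,\ G(x)\in\Omega_t\}$ is determined by the pattern on $2|S|-1$ stubs. So it is orthogonal to $f_{2|S|}$, which gives
$$\sum_{y'\in\Omega_t}C(S_0\sqcup\{xy'\})=0,$$
with the sum over unused stubs. By invariance, all $y'$ at vertices not met by $S_0$ or $x$ give the same value. There are $m-O(D)$ of these and only $O(D)$ others. Each of the others yields a matching with at most two fewer leaves than $S$.

Thus the squared norm of $C$ on matchings with at least $\ell$ leaves is at most $L/n$ times that on matchings with at least $\ell-2$ leaves. It is therefore at most $(L/n)^{\ell/2}\|C\|^2$.

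Let $C^0$ be the leafless part of $C$. By (6), $\|\mathsf HC-\mathsf HC^0\|\le Ln^{-1/4}\|f\|$. Expanding $\|f-\mathsf HC\|^2$ and using (5) proves the lemma with $C^0$ in place of $\mathsf Af$. Finally, (5) gives
$$\|\mathsf Af-C^0\|\le2\|f-\mathsf HC^0\|+Kn^{-1/6}\|f\|.\qquad∎$$

### 6.2 Dependence on the Labels

For a leafless array $C$, let
$$\mathcal D(C)=\frac1n\sum_\pi\sum_S\mu^S\big(C(S)-C(\pi S)\big)^2.$$
Here $\pi$ ranges over swaps of ordered pairs of vertices $(u,u')$, and $S$ meets $u$ but not $u'$.

**Lemma 6.2.** If $R$ is symmetric and $C$ is leafless, then
$$\mathcal D(C)\le K\mathcal E(R-\mathsf HC)+Ln^{-1/6}\|C\|^2.$$

*Proof.* Let $\mathcal Z_\pi$ be the event that no edge joins $u$ to $u'$, there is no loop at $u'$, and the following hold.

- For each stub $x$ of $u$ that is not in a loop, $G(x)$ and $G(\pi x)$ have the same type.
- For each loop $x_1x_2$ at $u$, with $x_1<x_2$, the stub $G(\pi x_1)$ has the type of $x_2$, and $G(\pi x_2)$ has the type of $\pi x_1$.

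On this event, $\pi G$ is reached from $G$ by $d$ transpositions in $\mathcal Y$. For a stub $x$ of the first kind, use $(G(x)\;G(\pi x))$. For a loop, use $(x_2\;G(\pi x_1))$ and then $(\pi x_1\;G(\pi x_2))$.

Each step switches an edge at $u$ with an edge at $u'$. So the current graph and transposition determine $(\pi,G)$ up to $O(1)$ choices. Since $R(\pi G)=R(G)$,
$$\frac1n\sum_\pi\mathbb E\big[\mathbf 1_{\mathcal Z_\pi}(\mathsf HC(G)-\mathsf HC(\pi G))^2\big]\le K\mathcal E(R-\mathsf HC).$$

Now $\mathsf HC(\pi G)=\sum_SC(\pi S)\prod_{e\in S}(Y_e-\mu_{\pi e})$, so the terms that avoid $u$ and $u'$ cancel. By Lemma 4.4, the expectation for a fixed $\pi$ equals
$$\sum_S\big(C(S)-C(\pi S)\big)^2\Pr(\mathcal Z_\pi,S\subseteq G),$$
up to $O(n^{-1/6})$ times the squared norm of $C$ on matchings that meet $u$ or $u'$. Each matching is counted in this error for $O(Dn)$ swaps. Finally, $\Pr(\mathcal Z_\pi,S\subseteq G)\ge c\mu^S$ when $S$ meets $u$ but not $u'$. ∎

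A *shape* is an orbit of partial matchings under relabellings. Let $\Pi$ average an array over each shape, with weights $\mu^S$. It is an orthogonal projection in both norms.

**Lemma 6.3.** Let $C$ be leafless and invariant under the relabellings that preserve $\tau$, with $\Pi C=0$. For every constant $j_0$,
$$\sum_{\operatorname{exc}(S)<j_0}\mu^SC(S)^2\le L\,\mathcal D(C).$$

*Proof.* We use the cutwidth argument of [BKMP05]. On the copies of a fixed shape, $C$ is a function of the vertex labels $\lambda$, where a label lists the types of the $d$ stubs. Up to a factor $1+O(L/n)$, the labels have law $\nu(\lambda)\propto\prod_eN\mu_e(\lambda)$. Each factor lies in $[c,K]$.

Each component of the shape becomes a tree of bounded degree after at most $j_0$ edges are removed. Splitting recursively at centroids orders the vertices so that every initial segment has $O(\log D)$ outgoing edges.

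Draw $\lambda,\lambda'$ independently from $\nu$, and change one into the other in this order. Exchanging an initial segment changes their joint weight by a factor $e^{O(\log D)}\le L$. So each hybrid has law at most $L\nu$. By Cauchy–Schwarz,
$$\operatorname{Var}_\nu C\le L\sum_{u,\beta}\mathbb E_\nu\big(C(\lambda)-C(\lambda^{u\to\beta})\big)^2.$$
Each single-label change is realized by at least $m-D$ swaps. Summing over shapes proves the lemma. ∎

### 6.3 Extracting a Correlated Set

An *edge gap* of a set $U\subseteq\Omega$ is a difference $\operatorname{dens}(U;\Omega_{st})-\operatorname{dens}(U;\Omega_{st'})$.

**Fact 6.4.** Suppose the means of $v$ on two sets differ by $\alpha>0$. Suppose also that, for some number $v_0$, the mean of $(v-v_0)^2$ on each set is at most $\alpha^2/\gamma$. Then the densities of some level set $\{v\ge z\}$ in the two sets differ by at least $\gamma/4$.

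Indeed, truncating $v-v_0$ to $[-\alpha/\gamma,\alpha/\gamma]$ changes each mean by at most $\alpha/4$. Now integrate over $z$.

**Proposition 6.5.** Suppose alternative 1 of Theorem 3.3 fails at the table $M$. Then a quasi-polynomial-time oracle algorithm outputs polynomially many sets, one of which has an edge gap of at least $1/L$, with probability at least $e^{-L}$ under $\mathcal P_M$.

*Proof.* By Proposition 5.1, the map $b\mapsto\Pi\mathsf Ap_a$ is within $o(1)$ of the identity in both norms. So we can choose $a$ such that
$$R=F-p_a,\qquad C=\mathsf AR$$
satisfy $\Pi C=0$. Moreover, $\|b\|\le K$, $\sup|R|\le n^{O(D)}$ and $\|C\|_*\le4\|\mathsf AF\|_*$.

Since $0\le F\le1$, we have $|\mathsf AF(S)|\le2^{|S|+1}$. By (7), the sum of $\mu^S$ over leafless $S$ of excess $j$ is at most $e^{O(D)}(L/N)^j$. Hence $\|C\|_*\le n^K$. So, for a large constant $j_0$, the squared norm of $C$ on excess at least $j_0$ is at most $n^{-8}$.

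The polynomial $p_a$ has level at most $2D$, so Lemma 4.3 gives $\|R_{>2D}\|\le n^{-4}$. Put $\zeta=\|R_{\le2D}-\mathsf HC\|$. Lemmas 4.2 and 6.1–6.3 give
$$\begin{aligned}\zeta^2&\le K\mathcal B(R)+Kn^{-1/6}\|R\|^2,\\ \mathcal E(R-\mathsf HC)&\le4D\zeta^2+2Nn^{-8},\\ \|C\|^2&\le L\,\mathcal E(R-\mathsf HC)+Ln^{-1/6}\|C\|^2+n^{-8}.\end{aligned}$$
Combining these yields $\|R\|^2\le L\mathcal B(R)+Ln^{-7}$. By assumption, $\|R\|>n^{-3}$. Therefore
$$\mathcal B(R)\ge n^{-6}/L,\qquad\mathcal E(R)\le5D\|R\|^2\le L\mathcal B(R).$$

Let $v_x(y)=R((xy)G)-R(G)$. Let $\alpha_x$ be the largest difference between its means on two sets $\Omega_{\tau x,t}$. Let $w_x$ be the mean of $v_x^2$ on $\Omega_{\tau x}$. Then
$$\mathbb E\sum_x\alpha_x^2\ge\mathcal B(R)/q,\qquad\mathbb E\sum_xw_x=2\mathcal E(R).$$
For a suitable $L$, this gives $\mathbb E\sum_x(\alpha_x^2-w_x/L-n^{-9})\ge n^{-7}$. Since $\sup|R|\le n^{O(D)}$, some $x$ satisfies $\alpha_x^2\ge w_x/L+n^{-9}$ with probability at least $n^{-O(D)}$.

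The algorithm evaluates every $v_x(y)$ to accuracy $n^{-6}$ and outputs all level sets. Fact 6.4 gives the required gap.

It remains to compute $R$. We estimate $F$ by sampling. The linear system for $a$ has dimension and condition number $n^{O(D)}$. Its coefficients are expectations under $\mathcal P_M$ of variables bounded by $n^{O(D)}$. They do not depend on $\tau$, so the algorithm can estimate them from $n^{O(D)}$ samples that it generates itself. All sampling failure probabilities can be made smaller than $e^{-n}$. ∎

## 7 Amplification to Weak Recovery

Assume the conclusion of Proposition 6.5 at an $\varepsilon$-typical table $M^\circ$, with $\varepsilon\ge\delta_0$. Write $\gamma=1/L$ for the gap. By pigeonhole, we may fix the types $(s,t,t')$ that realize it.

Choose constants $\delta'<\delta_2<\delta_1<\delta_0$. Whenever a table or noise rate is unknown, the algorithm tries all of the polynomially many values and merges the lists.

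### 7.1 Success Probability

**Lemma 7.1.** In the setting of Lemma 4.1(b), suppose an algorithm succeeds with probability at least $e^{-L}$ under $\mathcal P_{M'}$. Given an input from $\mathcal P_M$, it succeeds with probability $1-O(1/n)$ on one of quasi-polynomially many independent noisy copies.

*Proof.* Random transpositions, with each pair at rate $\Theta(1/m)$, satisfy a modified log-Sobolev inequality with constant $O(1)$ [GQ03]. This inequality passes to products and quotients, so it holds for $\mathsf L_\tau$. By [MOS13, Theorem 1.10], it implies
$$\|e^{-\theta\mathsf L_\tau}\phi\|_{-c}\ge\|\phi\|_c$$
for positive $\phi$ and some $c=c(\theta)\in(0,1)$. Here $\|\phi\|_r=(\mathbb E\phi^r)^{1/r}$.

Fix $\tau$, and let $\psi(G)$ be the success probability on one noisy copy of $G$. By Lemma 4.3, $\psi=e^{-\theta\mathsf L_\tau}\phi$ with $0<\phi\le1$. By Lemma 4.1(b), $\mathbb E\phi=\mathbb E\psi\ge e^{-L}$. Hence $\mathbb E\psi^{-c}\le1/\mathbb E\phi\le e^L$. Markov's inequality gives $\psi\ge(ne^L)^{-1/c}$ with probability at least $1-1/n$. ∎

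Next we transfer edge gaps back to the input. Let $G'$ be a noisy copy of $G$ in which each edge is untouched with probability $\rho$, and let $U$ be computed from $G'$. Except with probability $e^{-n^{1/3}}$,
$$\operatorname{gap}_G(U)=\rho\operatorname{gap}_{G'}(U)+O(n^{-1/4}).\tag{11}$$
To see this, note that concentration gives
$$|\Omega_{st}(G)\cap\Omega_{su}(G')|=M_{st}\big(\rho\mathbf 1\{t=u\}+(1-\rho)/q\big)+O(n^{3/4}).$$
Given $(\tau,G')$, the law of $G$ is invariant under the stabilizer of $G'$ in $\mathcal Y$. This stabilizer permutes edges with the same end types arbitrarily. So the density of $U$ in each intersection is within $O(n^{-1/4})$ of its density in $\Omega_{su}(G')$. This proves (11).

We also need $\varepsilon$ not to be too close to one. Under $\mathcal P^1$, the labelling is independent of the graph. By bounded differences, any set computed from $G$ has gap $\gamma$ with probability at most $e^{-c\gamma^2n}$. By (2), $\mathcal P^1\ge n^{-K}e^{-K(1-\varepsilon)^2n}\mathcal P_{M^\circ}$. Hence $1-\varepsilon\ge c\gamma$.

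Lemma 7.1 and (11) now give an algorithm $\mathcal A$ with the following guarantee. At every $\delta_1$-typical table, with probability $1-O(1/n)$, its quasi-polynomial list contains a set with $(s,t,t')$ gap at least $1/L$.

### 7.2 A Smooth Predictor

Fix $\tau$ and a table $M=\bar M_{\delta_2}+O(1)$. Choose $\theta$ with $(1-\delta_2)e^{-2\theta}=1-\delta_1$. Choose polylogarithmically many disjoint random pairs of stubs, called *seeds*. Half have types $(s,t)$ and half have types $(s,t')$.

Given $G$, perform these steps.

1. Apply $\mathsf S_\theta$.
2. Make each seed an edge, using one transposition per seed.
3. Run $\mathcal A$, and select the listed set $U$ with the largest empirical gap on the seeds.

After step 2, the table is $\delta_1$-typical with probability $1-n^{-c}$. By $\mathcal Y$-invariance, the graph is uniform given its table, and the seeds are uniform in their classes. With enough seeds, Hoeffding's inequality shows that $U$ has gap at least $1/L$. The proof of (11), with the seeds held fixed, then gives $\mathbb E\operatorname{gap}_G(U)\ge1/L$.

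We can therefore fix the seeds and a *root* $y\in\Omega_s$ so that $h(G)=\Pr(y\in U\mid G)$ satisfies
$$\mathbb E[h\mid y\in\Omega_{st}]-\mathbb E[h\mid y\in\Omega_{st'}]\ge1/L.\tag{12}$$
The algorithm tries all of the quasi-polynomially many choices.

The function $h$ has the form $\mathsf S_\theta g$ with $0\le g\le1$. It is invariant under the relabellings that fix the root and the seeds.

Call a random transposition *remote* if, given the graph it acts on, each of its values has probability $O(n^{-2})$. By (4), a remote transposition changes $h$ by $O(1/n)$ in mean square.

### 7.3 Constant Correlation

The predictor may depend mostly on labels far from the root. We find a depth at which the type of the attached stub explains a constant fraction of its variation.

A *path of length $r$* consists of pairs $x_0a_1,\dots,x_{r-1}a_r$ and a final stub $x=x_r$. Here $x_0=y$, the stubs $a_i\ne x_i$ lie at the same vertex, and the vertices are distinct. Write
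$$\mathbb E_r[\,\cdot\,]=\sum_{\text{paths}}\mathbb E\big[\mathbf 1\{\text{path}\subseteq G\}\,\cdot\,\big].$$
We use only $r=O(\log\log n)$, so this measure has mass at most $(d-1)^r\le L$. We write $\approx$ for equality up to $Ln^{-1/2}$. Collisions among random stubs, the path and the seeds contribute at most $L/n$, and we ignore them.

Let $v(a)=h((x\;G(a))G)$ be the value of $h$ after $a$ is attached to $x$. Let $a,a'$ be the partners of two independent uniform stubs of type $\tau x$, and define
$$w_r=\tfrac12\mathbb E_r\big(v(a)-v(a')\big)^2.$$
Define $w_r'$ in the same way, but draw $a'$ conditioned to have the type of $a$. By (12), $w_0\ge1/L$.

**Lemma 7.2.** Up to $\approx$, neither $w_r$ nor $w_r'$ changes if $a$ or $a'$, or both, is replaced by a uniform stub of its own type.

*Proof.* Fix a type $u$, take $b$ uniform in $\Omega_{\tau a,u}$, and replace $G$ by $(ab)G$. This preserves the law of the graph, and $a$ is now uniform in $\Omega_{\tau a,u}$.

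The graph defining $v(a')$ changes by the remote transposition $(ab)$. The graph $G_1$ defining $v(a)$ changes by $(G(a)\;G(b))$. This is also remote, since $G(a)$ is uniform in $\Omega_{\tau x}$ given $G_1$. Average over $u$, and argue in the same way for $a'$. ∎

**Lemma 7.3.** $w_r'\le w_{r+1}+Ln^{-1/2}$.

*Proof.* By Lemma 7.2, take $a'$ uniform of type $\tau a$. Let $z=G(a)$ and $G_1=(xz)G$. Then $G_1$ has the law of $G$ and is independent of $z$. The graph defining $v(a')$ differs from $(aa')G_1$ by the remote transposition $(z\;G(a'))$. Renaming $G_1$ as $G$,
$$w_r'\approx\tfrac12\mathbb E_r\big(h(G)-h((aa')G)\big)^2,\qquad a=G(x).$$

Condition on $a$. Let $c_1,\dots,c_{d-1}$ be the other stubs at its vertex. Let $c_i'$ be the stubs of the same types at the vertex of $a'$. Write $\pi_{\mathbf z}=\prod_i(c_iz_i)$. Invariance under the swap of these two vertices gives $h((aa')G)=h(\pi_{\mathbf c'}G)$.

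Let $z_i,z_i'$ be independent uniform stubs of type $\tau c_i$. Replace $G$ by $\omega G$, where $\omega=\prod_i(c_i'z_i')(c_iz_i)$. This preserves its law. The graphs $\omega G$ and $\pi_{\mathbf c'}\omega G$ differ from $\pi_{\mathbf z}G$ and $\pi_{\mathbf z'}G$ only by remote transpositions within the triples $\{c_i',z_i,z_i'\}$. By the Efron–Stein inequality,
$$w_r'\approx\mathbb E_r\operatorname{Var}_{\mathbf z}h(\pi_{\mathbf z}G)\le\sum_i\mathbb E_r\operatorname{Var}_{z_i}h(\pi_{\mathbf z}G).$$
In the $i$-th term, the other transpositions preserve the law of $G$. So that term is the contribution to $w_{r+1}$ of the path extended by $xa$ and ending at $c_i$. ∎

**Lemma 7.4.** $w_r\le Ke^{-c_0r}+Ln^{-1/2}$ for a constant $c_0>0$.

*Proof.* As in Lemma 4.3, write $h(G)=\mathbb E_\sigma h'(\sigma G)$. Here $\sigma\in\mathcal Y$ is generated by $\mathsf L_\tau$ in time $\theta/2$, and $h'=\mathsf S_{\theta/2}g'$ with $0\le g'\le1$. Put
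$$I(G,x)=\operatorname*{avg}_{z\in\Omega_{\tau x}}\big(h'((xz)G)-h'(G)\big)^2.$$
By (4), $\sum_xI(G,x)\le K$.

Let $\mathcal F$ be the event that $\sigma$ fixes every stub of the path. It has probability at most $e^{-c_0r}+L/n$. By Cauchy–Schwarz,
$$w_r\le2(e^{-c_0r}+L/n)\,\mathbb E_r[\mathbf 1_{\mathcal F}I(\sigma G,x)]+2\,\mathbb E_r[\mathbf 1_{\mathcal F^c}I(\sigma G,\sigma x)].$$
The first expectation is $O(1)$, because distinct paths have distinct final stubs except with probability $L/n$.

For the second, condition on $G'=\sigma G$, which is independent of $\sigma$. Only $O(\sqrt n)$ stubs have $I(G',\cdot)>n^{-1/2}$.

Follow a path in $G=\sigma^{-1}G'$, querying $\sigma$ and $\sigma^{-1}$ alternately. Discard the event that $\sigma$ maps a stub of the path to a different stub of the path, which has unconditional probability at most $L/n$. By conjugation invariance, each answer is then either the queried stub or uniform among the unseen stubs of its type.

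On $\mathcal F^c$, the stub $\sigma x$ is within distance $r+1$ in $G'$ of the last uniform answer. So it is one of the $O(\sqrt n)$ exceptional stubs with probability at most $L/\sqrt n$. Hence the second expectation is at most $Ln^{-1/2}$. ∎

Let $r$ be the first index with $w_{r+1}\le e^{-c_0/2}w_r$. Since $w_0\ge1/L$, Lemma 7.4 shows that $r=O(\log\log n)$ and $w_r\ge1/L$. Lemma 7.3 then gives
$$w_r-w_r'\ge c\,w_r.$$

By Lemma 7.2, we may draw $a$ by first choosing a type $u$ with probability $M_{\tau x,u}/m\ge c$, and then a uniform stub of that type. Now $w_r$ is the expected variance of $v(a)$, and $w_r-w_r'$ is the expected variance of its conditional mean given the type. So, with probability at least $1/L$, some stub $x$ satisfies
$$\operatorname{Var}\big(\mathbb E[v(a)\mid\tau a]\big)\ge c\operatorname{Var}v(a)+1/L.$$

For every $x$, evaluate $v$ to accuracy $1/n$ by sampling, and output all its level sets. By Fact 6.4, one of them has a constant density gap between two types. Finally, Lemma 7.1 raises the success probability to $1-O(1/n)$ at every $\delta'$-typical table.

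## 8 Proof of the Main Results

*Proof of Theorem 3.3.* If alternative 1 fails, Proposition 6.5 and Section 7 give alternative 2. The algorithm composes a constant number of quasi-polynomial-time steps. ∎

*Proof of Theorem 3.1.* Choose $\delta_0\in(\delta',\delta)$, and choose $\eta$ as in Lemma 4.1(a). Let $\bar f$ be the acceptance probability of $f$ after a random relabelling, and put $F=\mathsf S_\eta\mathsf T_\eta\bar f$.

The noise preserves $\mathcal Q$, so $\mathbb E_{\mathcal Q}F\to0$. By contiguity, $\mathbb E_{\mathcal P^{\delta_0}}F$ is bounded away from zero. Hence there are tables $M_0=\bar M_1+O(\sqrt n)$ and $M^*=\bar M_{\delta_0}+O(\sqrt n)$ with
$$\mathbb E_{M_0}F\to0,\qquad\liminf\mathbb E_{M^*}F>0.$$
Join them by adjacent tables $M_0,\dots,M_T=M^*$, with $T=O(n)$, using Lemma 4.1(c). Each is $\varepsilon$-typical for some $\varepsilon\ge\delta_0$.

Suppose alternative 1 of Theorem 3.3 holds. Choose $a_i$ with $\|F-p_{a_i}\|_{M_i}\le n^{-3}$. By Proposition 5.1, $\sup|p_{a_i}|\le n^{O(D)}$. Lemma 4.1(d) then gives
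$$\|p_{a_{i+1}}-p_{a_i}\|_{M_{i+1}}\le Kn^{-2}.$$
By Proposition 5.1, $|\Lambda_{M^*}(a_{i+1}-a_i)|\le Kn^{-2}$. Summing over $i$,
$$\mathbb E_{M^*}F=\Lambda_{M^*}(a_T)+o(1)=\Lambda_{M^*}(a_0)+o(1)\le K\|F\|_{M_0}+o(1)=o(1).$$
This is a contradiction, so alternative 2 holds for all large $n$. ∎

*Proof of Corollary 3.2.* A strong detector satisfies the hypothesis of Theorem 3.1. Given a strong detector for the models conditioned on simplicity, reject every non-simple input. The hypothesis still holds, because noisy lifts are simple with probability bounded away from zero [Yu26, Corollary 3.7]. ∎
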